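\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\mathbf e}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The exact persistence time of solutions of the Navier--Stokes equations in analytic Sobolev--Gevrey classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how long a periodic solution of the three-dimensional Navier--Stokes equations must remain in the analytic Gevrey class of radius $\beta_0>0$ based on $H^s$. For every $s>\frac12$, the shortest persistence time among data of Gevrey norm at most $M$ is asymptotic to $(4s-2)\kappa^{-2}M^{-2}\log M$, where $\kappa$ is given by an explicit lattice sum. This improves the bounds of Biswas, Hudson and Tian for every $s$. It also answers their question whether the Sobolev existence times can be reached when $\beta_0>0$: for $s>\frac32$ they cannot. The optimality is unconditional, and the order $M^{-2}\log M$ is attained by unforced, globally smooth solutions. We also treat time-varying radii and all dimensions $d\ge2$.
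\end{abstract}

\section{Introduction}

On $\Omega=[0,2\pi]^d$ with periodic boundary conditions and unit viscosity, the incompressible Navier--Stokes equations (NSE) read
\begin{equation}\label{nse}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \nabla\cdot u=0,\qquad u(0)=u^0 .
\end{equation}
In this introduction $d=3$.

For $\frac12<s<\frac52$, data in $H^s$ generate a strong solution for a time $T\gtrsim\|u^0\|_{H^s}^{-4/(2s-1)}$, as scaling predicts \cite{RSS,CZ,MORRVZ}. For $s>\frac52$, Robinson, Sadowski and Silva \cite{RSS} obtained the exponent $\frac5{2s}$, with a constant depending on the energy. Following Foias and Temam \cite{FT}, one may ask instead how long the Gevrey norm $\|u\|_{s,\alpha}=\|e^{\alpha\sqrt{-\Delta}}u\|_{H^s}$ stays finite. This norm controls the radius of analyticity, a dissipation length scale of the flow \cite{DT,BF}.

Let $\|u^0\|_{s,\beta_0}=M$ be large and $0\le\beta\le\frac12$. Biswas, Hudson and Tian \cite[Theorem 2.1]{BHT} proved that $\|u(t)\|_{s,\beta_0+\beta t}$ remains finite up to a time
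\begin{equation}\label{old}
T^*\ge c_s\begin{cases}M^{-4/(2s-1)},&\frac12<s<\frac32,\\ M^{-2},&s>\frac32.\end{cases}
\end{equation}
For $\beta_0=0$ they improved the second line to the Sobolev times above. They left open whether this can be done for $\beta_0>0$. They also pointed out the lack of an unforced example in which the Gevrey norm blows up while the solution stays regular.

Related work concerns sub-analytic norms \cite{BJ}, or the radius created from Sobolev data, which is at least of order $\sqrt{t|\log t|}$ by Herbst and Skibsted \cite{HS} and Li and Zhang \cite{LZ}. In the opposite direction, Li and Sinai \cite{LS} studied blow-up of complex solutions. Chen, Li, Nguyen and Zhang \cite{CLNZ} recently bounded the radius from above for model equations with a modified nonlinearity. We know of no earlier improvement of \eqref{old} for $\beta_0>0$.

Our aim is to find the true size of $T^*$. The results are as follows.
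\begin{enumerate}
\item For every $\beta_0>0$ and $s>\frac12$, the least possible $T^*$ is
\[
\big(4s-2+o(1)\big)\frac{\log M}{(\kappa M+\beta)^2},
\]
with $\kappa$ as in \eqref{kappa} and $\beta$ allowed to be as large as $O(M)$ (Theorem \ref{main}). The gain over \eqref{old} is a power of $M$ for $s<\frac32$ and a logarithm for $s>\frac32$. The index $s=\frac32$ plays no special role. The lower bound also gives a better blow-up rate and a larger gain of analyticity (Corollaries \ref{rate} and \ref{gain}).

\item The upper bound assumes nothing about singularities of real solutions. It shows that for $s>\frac32$ the Sobolev times are false in the Gevrey class, even for globally smooth solutions (Corollary \ref{global}).

\item The constant in \eqref{old} is independent of $\beta_0\ge0$. Among bounds with this property, the first line of \eqref{old} is sharp, while the second improves by exactly a logarithm (Theorem \ref{uniform}).
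\end{enumerate}

The formula has a simple heuristic meaning. On the complex torus $\Im x=-\beta_0\e$, $|\e|=1$, the large scales can have an imaginary velocity $\kappa M$ along $\e$. A wave of frequency $N\e$ then grows at the rate $\kappa MN-N^2\le\kappa^2M^2/4$, and it must grow by a factor $M^{s-1/2}$ before it becomes nonlinear.

For the lower bound we use two facts. The Gevrey weight suppresses interactions of frequencies that are not nearly parallel, and incompressibility weakens the remaining ones. (The same geometry underlies the sparse cascade in \cite{CLNZ}.) The logarithm comes from completing a square, as in \cite{HS}.

For the upper bound we do not construct a singularity. If the radius persisted for all real data in a finite-dimensional family, the solutions would extend holomorphically in the parameters. We show that a Wronskian of any such holomorphic family is bounded by a universal constant, and then exhibit a family for which it is large. The extension step is classical separate analyticity \cite{Sic}; P\'erez-Marco \cite{PM} used potential theory in a parameter in a similar spirit. The Wronskian bound is modelled on the theorems of Wittich and Frei, by which the coefficients of a linear differential equation grow much more slowly than its general solution; see \cite{Laine}.

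\section{Main results}

\subsection{Functional analytic framework}
Let $d\ge2$ and put $s_d=\frac{d-1}4$, so that $s_3=\frac12$. We consider mean-free, divergence-free fields $u=\sum_{k\in\Z^d\setminus\{0\}}\hat u_ke^{ik\cdot x}$. They are real unless called complex, and the dot product is bilinear. We set
\[
\|u\|_{s,\alpha}^2=\sum_k|k|^{2s}e^{2\alpha|k|}|\hat u_k|^2,\qquad |u|_\alpha=\sum_ke^{\alpha|k|}|\hat u_k| ,
\]
and write $(\cdot,\cdot)_{s,\alpha}$ for the Hermitian product of the first norm. The analyticity radius is
\[
\lambda_{\max}(u)=\sup\{\alpha:\|u\|_{s,\alpha}<\infty\}=-\limsup_{|k|\to\infty}|k|^{-1}\log|\hat u_k| .
\]
The symbols $u_{\le L}$ and $u_{>L}$ denote sharp frequency truncations. Let $P_k$ be the orthogonal projection onto $k^\perp$, with $P_0=0$. For $s>s_d$ and $\beta_0>0$ define $\kappa=\kappa(d,s,\beta_0)>0$ by
\begin{equation}\label{kappa}
\kappa^2=\sup_{\e\in\mathbb R^d,\ |\e|=1}\ \sum_{j\in\Z^d\setminus\{0\}}|j|^{-2s}e^{-2\beta_0|j|}\,|P_j\e|^2\sinh^2(\beta_0\,j\cdot\e).
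\end{equation}
This is finite by Lemma \ref{null}.

\subsection{The functional differential equation}
With the Stokes operator $A=-\Delta$, the NSE become
\begin{equation}\label{fe}
\frac{du}{dt}+Au+B(u,u)=0,\qquad \widehat{B(u,v)}_k=iP_k\sum_{j+l=k}(\hat u_j\cdot l)\,\hat v_l .
\end{equation}
This makes sense for complex fields too. As in \cite{BHT}, $T^*=T^*(u^0)$ is the supremum of all $T$ such that the strong solution exists on $[0,T]$ and $\sup_{t\le T}\|u(t)\|_{s,\beta_0+\beta t}<\infty$. The guaranteed persistence time is
\[
\T(M;\beta_0,\beta)=\inf\{T^*(u^0):\|u^0\|_{s,\beta_0}\le M\}.
\]

\subsection{Main results}
\begin{theorem}\label{main}
Let $d\ge2$, $s>s_d$, $\beta_0>0$ and $b\ge0$. As $M\to\infty$, uniformly for $0\le\beta\le bM$,
\begin{equation}\label{asym}
\T(M;\beta_0,\beta)=\big(4s-d+1+o(1)\big)\frac{\log M}{(\kappa M+\beta)^2}.
\end{equation}
The upper bound is realized by trigonometric polynomials $u^0$. Their solutions are real analytic in space for $0\le t\le c/M$, but satisfy $\lambda_{\max}(u(t))<\beta_0+\beta t$ at a time $t$ of the size \eqref{asym}.
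\end{theorem}

In the corollaries, $d=3$, $s>\frac12$ and $\beta_0>0$.

\begin{corollary}\label{rate}
If $\beta\ge0$, $\|u^0\|_{s,\beta_0}<\infty$ and $T^*<\infty$, then
\[
\liminf_{t\nearrow T^*}\Big(\frac{T^*-t}{|\log(T^*-t)|}\Big)^{1/2}\|u(t)\|_{s,\beta_0+\beta t}\ge\frac{\sqrt{2s-1}}{\kappa(3,s,\beta_0+\beta T^*)} .
\]
\end{corollary}

\begin{corollary}\label{gain}
Let $0<\gamma<s-\frac12$ and let $M$ be large. If $\|u^0\|_{s,\beta_0}\le M$, then at $t=\gamma(\kappa M)^{-2}\log M$ we have $\lambda_{\max}(u(t))\ge\beta_0+\gamma(\kappa M)^{-1}\log M$.
\end{corollary}

For comparison, the gain in \cite[Theorem 2.2]{BHT} is $c_sM^{-2/(2s-1)}$, for $s<\frac32$.

\begin{corollary}\label{global}
For all large $M$ there is a globally smooth solution of \eqref{nse} with $\|u^0\|_{s,\beta_0}\le M$ and $\lambda_{\max}(u(t))<\beta_0$ at some $t\le C_{s,\beta_0}M^{-2}\log M$.
\end{corollary}

\begin{theorem}\label{uniform}
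Let $d=3$ and $0\le\beta\le\frac12$. For large $M$, with constants depending only on $s$,
\[
\inf_{\beta_0\ge0}\T(M;\beta_0,\beta)\asymp\begin{cases}M^{-4/(2s-1)},&\frac12<s<\frac32,\\ M^{-2}\log M,&s>\frac32.\end{cases}
\]
\end{theorem}

\begin{remark}
By Corollary \ref{global}, no bound $T^*\gtrsim M^{-a}$ with $a<2$ holds when $\beta_0>0$. This excludes $a=\frac4{2s-1}$ and $a=\frac5{2s}$ for $s>\frac32$. Our examples have $\|u^0\|_{L^2}\asymp M$, so the energy-dependent bound of \cite[Theorem 2.3]{BHT} does not extend to $\beta_0>0$ either. Taking $t=0$, we also see that the Sobolev blow-up rates cannot hold with constants independent of the solution.
\end{remark}

\begin{remark}
We do not claim that the rate in Corollary \ref{rate} is attained along a single solution. Nor do we improve the results of \cite{BHT} for $\beta_0=0$. When $\beta_0=\beta=0$, $T^*$ is the lifespan of the strong solution, and any upper bound would amount to a real singularity.
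\end{remark}

Section \ref{s3} contains two preliminary lemmas. Section \ref{s4} proves the lower bound in Theorem \ref{main}, Section \ref{s5} the upper bound, and Section \ref{s6} Theorem \ref{uniform}. The proofs of the technical estimates are collected in the Appendix.

\section{Preliminaries}\label{s3}

We recall Hartogs' lemma \cite[Sections 1.6 and 2.6]{Hor}. Suppose that plurisubharmonic functions $h_k$ on an open set are uniformly bounded above and $\limsup h_k\le c$ pointwise. Then for each $\epsilon>0$ and each compact subset, $h_k\le c+\epsilon$ there for all large $k$. Let $\D$ be the open unit disc.

\begin{lemma}\label{hartogs}
Let $\alpha,\sigma>0$ and $0<r<1$. Let $f_k:\D^q\to\C^d$, $k\in\Z^d\setminus\{0\}$, be holomorphic with $|f_k|\le Ce^{-(\alpha-\sigma)|k|}$. Assume that $\limsup|k|^{-1}\log|f_k(\zeta)|\le-\alpha$ for every $\zeta\in(-1,1)^q$. Then $\sum_kf_k(\zeta)e^{ik\cdot x}$ converges locally uniformly on
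\[
\{\max_i|\zeta_i|<r,\ \ |\Im x|<\alpha-2qr\sigma\}.
\]
\end{lemma}

\begin{proof}
The functions $h_k=\alpha+|k|^{-1}\log(|f_k|/C)$ are plurisubharmonic and at most $\sigma$, and $h=\limsup h_k\le0$ at real points. In the upper or lower half-disc, the harmonic measure of the semicircle at $\zeta$ is $\frac2\pi|\arg\frac{1+\zeta}{1-\zeta}|\le2|\zeta|$. Fix all coordinates except $\zeta_i$. The Poisson inequality for $h_k$ and Fatou's lemma show that if $h\le c$ for real $\zeta_i$, where $c\ge0$, then $h\le c+2r\sigma$ for $|\zeta_i|<r$. Treating the coordinates in turn gives $h\le2qr\sigma$ on $(r\D)^q$. Hartogs' lemma makes this locally uniform, and the claim follows.
\end{proof}

Throughout the paper, $n=n(d)$ is a fixed integer with
\begin{equation}\label{n}
4d(dn+2)^{d-1}\le n^d/4,\qquad\text{and}\qquad I=\{0,\dots,n-1\}^d,\quad m=n^d .
\end{equation}

\begin{lemma}\label{vander}
Let $\e_1$ be the first vector of an orthonormal basis and let $\delta>0$. There are $c_0>0$ and balls $\mathcal B_\nu\subset\{\zeta\in\mathbb R^d:|\zeta-\e_1|\le\delta\}$, $\nu\in I$, such that for all probability measures $\pi_\nu$ on $\mathcal B_\nu$,
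\[
\Big|\det\Big(\int(i\zeta)^\mu\,d\pi_\nu(\zeta)\Big)_{\mu,\nu\in I}\Big|\ge c_0 .
\]
\end{lemma}

\begin{proof}
For point masses at $\e_1+\delta\nu/(2dn)$, the matrix is a tensor product of invertible Vandermonde matrices. Take small balls around these points.
\end{proof}

\section{Estimates on the velocity equation}\label{s4}

Let $u_N$ be the part of $u$ with $N\le|k|<2N$, and put
\[
[u]_\alpha=\sum_{N=1,2,4,\dots}N^{s_d}\|u_N\|_{0,\alpha}.
\]
For $s>s_d$ and $L\ge1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{tail}
[u]_\alpha\le C\|u\|_{s,\alpha},\qquad [u_{>L}]_\alpha\le CL^{s_d-s}\|u_{>L}\|_{s,\alpha}.
\end{equation}
The next three lemmas, in which $s>s_d$, are proved in the Appendix.

\begin{lemma}\label{null}
Let $\alpha\ge\alpha_0>0$. For complex $u,v$ and $C=C(d,s,\alpha_0)$,
\[
\|B(u,v)\|_{s-1,\alpha}\le C\big([u]_\alpha\|v\|_{s,\alpha}+[v]_\alpha\|u\|_{s,\alpha}\big).
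\]
The series in \eqref{kappa} converges uniformly in $\e$ and $\beta_0\ge\alpha_0$. Hence $\kappa$ is finite and continuous in $\beta_0$.
\end{lemma}

\begin{lemma}\label{sharp}
Let $U=U_{\le L}$ be real and $\beta_0\le\alpha\le\beta_0+1$. Then
\[
|\Re(B(U,w),w)_{s,\alpha}|\le\|U\|_{s,\beta_0}\Big(\big(\kappa+C_L(\alpha-\beta_0)\big)\|w\|^2_{s+\frac12,\alpha}+C_L\|w\|^2_{s,\alpha}\Big).
\]
\end{lemma}

The third lemma is a complex version of the familiar shrinking-radius estimate; compare \cite{LO}.

\begin{lemma}\label{ck}
Let $\alpha_0>0$, and let $\|\cdot\|_{(\alpha)}$ stand for either $\|\cdot\|_{s,\alpha}$ or $|\cdot|_\alpha$. There is a constant $C_0$, depending on $d,s,\alpha_0$ in the first case and absolute in the second, with the following property. If $u^0$ is complex, $\|u^0\|_{(\alpha_0)}\le M$ and $\Lambda=C_0M$, then \eqref{fe} has a solution on $S=\{t\in\C:\Re t>0,\ |t|<\alpha_0/(2\Lambda)\}$ with
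\[
\|u(t)\|_{(\alpha_0-\Lambda|t|)}\le2M .
\]
Its Fourier coefficients are holomorphic in $t$ and in any parameters on which $u^0$ depends holomorphically.
\end{lemma}

\subsection{Lower bound for the existence time}
Our energy estimates, and Lemma \ref{ck}, hold uniformly for the Galerkin systems. There all norms are finite and continuous in time, and the resulting bounds pass to the limit.

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Fix $0<\gamma<s-s_d$ and $0<\epsilon<1$. Put
\[
T=\frac{4\gamma\log M}{((\kappa+5\epsilon)M+\beta)^2},\qquad \alpha=\beta_0+\beta t,\qquad X=\|u\|_{s,\alpha},\qquad Y=\|u\|_{s+1,\alpha}.
\]
We show that $X<M^{1+\gamma}$ on $[0,T]$ if $M$ is large. It suffices to prove this on any interval $[0,T']\subset[0,T]$ on which $X\le M^{1+\gamma}$.

Let $N_1=M/\log M$. By Lemma \ref{ck}, the solution is smooth on $[0,T]$ and
\[
\|u_{\le N_1}\|_{s,\alpha}\le2Me^{(\beta+\Lambda)TN_1}\le CM .
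\]
Write $u=U+v$ with $U=u_{\le L}$. By \eqref{tail},
\[
[v]_\alpha\le CL^{s_d-s}M+CN_1^{s_d-s}M^{1+\gamma}.
\]
The last term is $o(M)$. By Lemma \ref{null} we can therefore fix $L$, independent of $M$, so that for large $M$
\begin{equation}\label{e1}
|(B(v,v),u)_{s,\alpha}|\le\epsilon MXY .
\end{equation}

The energy inequality gives $|\widehat{B(u,u)}_k|\le|k|M^2$, and so $\|U\|_{s,\beta_0}\le M+C_LM^2T=(1+o(1))M$. Also $\alpha-\beta_0=o(1)$ and $\|u\|^2_{s+1/2,\alpha}\le XY$. Lemma \ref{sharp} now yields
\begin{equation}\label{e2}
|\Re(B(U,u),u)_{s,\alpha}|\le(\kappa+2\epsilon)MXY+C_LMX^2 .
\end{equation}
In $B(v,U)$ the derivative falls on $U$, and a frequency shift of length at most $L$ changes the weight by a bounded factor. Thus
\begin{equation}\label{e3}
|(B(v,U),u)_{s,\alpha}|\le C_LMX^2 .
\end{equation}

Since $B(u,u)=B(U,u)+B(v,U)+B(v,v)$, the equation and \eqref{e1}--\eqref{e3} give
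\[
XX'+Y^2\le\big(\beta+(\kappa+3\epsilon)M\big)XY+C_LMX^2 .
\]
Completing the square in $Y$, we get $X'\le\frac14(\beta+(\kappa+4\epsilon)M)^2X$ for large $M$. Hence $X<M^{1+\gamma}$, and $T^*\ge T$. Now let $\gamma\nearrow s-s_d$ and $\epsilon\searrow0$. All the estimates are uniform for $\beta_0$ in compact subsets of $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{rate} and \ref{gain}]
Restart the solution at time $t$, with initial radius $\beta_0+\beta t$. Put $\tau=T^*-t$ and $X=\|u(t)\|_{s,\beta_0+\beta t}$. The lower bound shows first that $X\to\infty$ as $\tau\to0$, and then that
\[
\kappa(3,s,\beta_0+\beta T^*)^2X^2\tau\ge(4s-2-o(1))\log X .
\]
In particular $\log X\ge\frac12|\log\tau|$ for small $\tau$, and Corollary \ref{rate} follows. Corollary \ref{gain} is the case $\beta=\kappa M$ of the lower bound.
\end{proof}

\section{Upper bound for the existence time}\label{s5}

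We write $x=(x_1,x')$ in orthonormal coordinates. The following proposition, proved in the Appendix, is where the nonlinearity is used. Its uniformity in $\varepsilon$ is needed for the sharp constant.

\begin{proposition}\label{wronsk}
There is $C_*=C_*(d)$ with the following property. Let $0<\varepsilon\le1$, $g=\operatorname{diag}(\varepsilon,1,\dots,1)$ and $\mathcal L=\partial_{\xi_1}^2+\varepsilon\Delta_{\xi'}$. Let $u(z,\tau,\xi)\in\C^d$ be holomorphic on the unit ball of $\C^I\times\C\times\C^d$ and satisfy
\begin{equation}\label{aniso}
\nabla_\xi\cdot u=0,\qquad \operatorname{curl}_\xi\,g\big(\partial_\tau u-\mathcal Lu+(u\cdot\nabla_\xi)u\big)=0 ,
\end{equation}
where $\operatorname{curl}F=(\partial_aF_b-\partial_bF_a)_{a,b}$. Then $W=\det(\partial_\xi^\mu\partial_{z_\nu}u_2)_{\mu,\nu\in I}$ satisfies $|W(0)|\le C_*$.
\end{proposition}

\subsection{Amplification by a large-scale flow}
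Fix $\gamma>s-s_d$ and $0<\eta<\frac12$. Choose $0<\delta<\frac12$ with
\begin{equation}\label{delta}
\gamma(1-\delta^2)>s-s_d .
\end{equation}
Choose a unit vector $\e$ and $L$ such that the part $|j|\le L$ of the sum in \eqref{kappa} equals $\kappa_L^2$ with $\kappa_L\ge(1-\eta)\kappa$. Complete $\e_1=\e$ to an orthonormal basis and use these coordinates. Define a real trigonometric polynomial $V$ by
\[
\hat V_j=i\kappa_L^{-1}|j|^{-2s}e^{-2\beta_0|j|}\sinh(\beta_0j_1)\,P_j\e\qquad(0<|j|\le L).
\]
Then $\|V\|_{s,\beta_0}=1$. Pairing $j$ with $-j$, we see that $\Re(-iV_1(x-i\beta_0\e))$ is a cosine series with nonnegative coefficients. Therefore
\begin{equation}\label{max}
\Re\big(-iV_1(x-i\beta_0\e)\big)\le-iV_1(-i\beta_0\e)=\kappa_L\qquad(x\in\Omega).
\end{equation}
Set
\begin{gather*}
M_1=(1-\eta)M,\qquad\beta_1=(1-\eta)\beta,\qquad N=\tfrac12(\kappa_LM_1+\beta_1),\\
t_0=\gamma N^{-2}\log N,\qquad\alpha=\beta_0+\beta_1t_0,\qquad D=\operatorname{diag}(N,\sqrt N,\dots,\sqrt N).
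\end{gather*}
Note that $N\asymp M$. Constants in this section may depend on $d,s,\beta_0,b$ and on the choices just made, but not on $M$ or $\beta$.

Let $\Lambda=C_0M$ be given by Lemma \ref{ck} for the norm $\|\cdot\|_{s,\beta_0}$, and put
\[
q=2m+1,\qquad r=(\eta\gamma\log N)^{-1},\qquad\sigma=\alpha-\beta_0+2\Lambda t_0 .
\]
Since $\sigma=O(N^{-1}\log N)$, we have $2qr\sigma\le C_1/N$ for some constant $C_1$. Finally let
\[
\alpha_*=\alpha-(C_1+2+1/\beta_0)/N,\qquad x_*=-i\alpha_*\e .
\]

\begin{lemma}\label{linear}
Let $U$ solve \eqref{fe} with $U(0)=M_1V$. For $k\in\Z^d$ with $|D^{-1}k-\e|\le\delta$, let $w$ solve
\[
\partial_tw+Aw+B(U,w)+B(w,U)=0,\qquad w(0)=P_k\e_2\,e^{ik\cdot x}.
\]
Then $w(t_0)$ is holomorphic for $|\Im x|<\beta_0+2$. For each multi-index $\mu$, uniformly in $k$ as $M\to\infty$,
\[
(D^{-1}\partial_x)^\mu w_2(t_0,x_*)=G_k\big((iD^{-1}k)^\mu+o(1)\big),\qquad G_k=e^{\alpha_*k_1+(\kappa_LM_1k_1-|k|^2)t_0}.
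\]
\end{lemma}

The proof is in the Appendix. For these $k$ we have $|k|-k_1\le1$ and $2Nk_1-|k|^2\ge(1-\delta^2)N^2-N$. Consequently
\begin{equation}\label{G}
G_k\ge c\,e^{\beta_0|k|+(2Nk_1-|k|^2)t_0}\ge c\,e^{\beta_0|k|}N^{\gamma(1-\delta^2)} .
\end{equation}

\subsection{Loss of the analyticity radius}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Take $\mathcal B_\nu$ and $c_0$ from Lemma \ref{vander}, and fix $R$ with $c_0R^m>2C_*$. The sets $Q_\nu=\Z^d\cap D\mathcal B_\nu$ have $\#Q_\nu\asymp N^{(d+1)/2}$. Define the complex wave packets
\[
\phi_\nu=\frac{RN^{3/2}}{\#Q_\nu}\sum_{k\in Q_\nu}G_k^{-1}P_k\e_2\,e^{ik\cdot x}.
\]
By \eqref{G} and \eqref{delta},
\[
\|\phi_\nu\|_{s,\beta_0}\le CRN^{\frac32-\frac{d+1}4+s-\gamma(1-\delta^2)}=CRN^{1+s-s_d-\gamma(1-\delta^2)}=o(rM).
\]
For large $M$, the data
\[
u^0=M_1V+r^{-1}\sum_{\nu\in I}(a_\nu\Re\phi_\nu+a'_\nu\Im\phi_\nu),\qquad(a,a')\in\D^{2m},
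\]
therefore satisfy $\|u^0\|_{s,\beta_0}\le M$. They are real trigonometric polynomials when $a,a'$ are real.

We claim that $\lambda_{\max}(u(t))<\alpha$ for some real $(a,a')$ and some real $t$ with $|t-t_0|<\eta t_0$. Suppose not. Write $t=t_0(1+\eta\theta)$. By Lemma \ref{ck}, the coefficients $\hat u_k$ are holomorphic in $(a,a',\theta)\in\D^q$ and bounded by $2Me^{-(\alpha-\sigma)|k|}$. Lemma \ref{hartogs} shows that $u$ is jointly holomorphic in the region
\begin{equation}\label{region}
|a_\nu|,|a'_\nu|<r,\qquad|t-t_0|<N^{-2},\qquad|\Im x|<\alpha-C_1/N .
\end{equation}
By the identity theorem, $u$ is divergence-free and solves the curl of \eqref{nse} throughout \eqref{region}.

Take $a=rz$ and $a'=irz$, so that $u^0=M_1V+\sum z_\nu\phi_\nu$, and set
\[
\tilde u(z,\tau,\xi)=N^{-2}D\,u\big(t_0+N^{-2}\tau,\ x_*+D^{-1}\xi\big).
\]
For $|\xi|<1$ we have
\[
|\Im(x_*+D^{-1}\xi)|\le\big((\alpha_*+N^{-1})^2+N^{-1}\big)^{1/2}<\alpha-C_1/N .
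\]
Thus $\tilde u$ is holomorphic on the unit ball. Under this scaling, $\partial_tu-\Delta u+(u\cdot\nabla)u$ becomes $N^4D^{-1}(\partial_\tau\tilde u-\mathcal L\tilde u+(\tilde u\cdot\nabla)\tilde u)$ with $\varepsilon=1/N$, while $\nabla_x=D\nabla_\xi$ and $g=ND^{-2}$. Hence $\tilde u$ satisfies \eqref{aniso}.

At $z=0$, the derivative $\partial_{z_\nu}u$ solves the equation linearized about $U$, with datum $\phi_\nu$. Since $\tilde u_2=N^{-3/2}u_2$, Lemma \ref{linear} gives
\[
\partial_\xi^\mu\partial_{z_\nu}\tilde u_2(0)=R\Big(\frac1{\#Q_\nu}\sum_{k\in Q_\nu}(iD^{-1}k)^\mu+o(1)\Big).
\]
By Lemma \ref{vander}, $|W(0)|\ge\frac12c_0R^m>C_*$ for large $M$. This contradicts Proposition \ref{wronsk} and proves the claim.

At the time $t$ given by the claim, $\alpha\le\beta_0+\beta t$. So $\|u(t)\|_{s,\beta_0+\beta t}=\infty$, and
\[
T^*\le t\le(1+\eta)t_0\le\frac{1+\eta}{(1-\eta)^4}\cdot\frac{(4\gamma+o(1))\log M}{(\kappa M+\beta)^2}.
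\]
Let $\gamma\searrow s-s_d$ and $\eta\searrow0$. Analyticity for $t\le c/M$ is part of Lemma \ref{ck}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
Apply Theorem \ref{main} with $d=2$ and $\beta=0$. Two-dimensional solutions are globally smooth, and $(u_1,u_2,0)(t,x_1,x_2)$ is a three-dimensional solution with the same norms.
\end{proof}

\section{Existence time uniformly in $\beta_0$}\label{s6}

\begin{proof}[Proof of Theorem \ref{uniform}]
\emph{Case $s>\frac32$.} The upper bound follows from Theorem \ref{main} with $\beta_0=1$. For the lower bound let $\alpha=\beta_0+\beta t$, $X=\|u\|_{s,\alpha}$ and $F=|u|_\alpha$. Then $F\le C_2X$ with $C_2=C_2(s)$. Young's convolution inequality gives $\|B(u,u)\|_{s-1,\alpha}\le C_sFX$. As in \cite{BHT}, this yields $X'\le C_sF^2X$.

Let $N_1=M/\log M$. Summing the equations for $e^{\alpha|k|}|\hat u_k|$ over $|k|\le N_1$, and using Cauchy--Schwarz for the other modes, we get
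\[
F(t)\le C_2M+N_1\int_0^tF^2\,dt'+C_sN_1^{3/2-s}X(t).
\]
As long as $F\le4C_2M$ and $t\le cM^{-2}\log M$, we have $X\le M^{1+C_sc}$, and hence
\[
F\le C_2M+16cC_2^2M+C_sN_1^{3/2-s}M^{1+C_sc}.
\]
This is at most $3C_2M$ if $c=c(s)$ is small and $M$ is large. By continuity, $T^*\ge cM^{-2}\log M$.

\emph{Case $s<\frac32$.} The lower bound is \eqref{old}. For the upper bound take Lemma \ref{vander} with $\delta=\frac14$. For large $N$ put $Q_\nu=\Z^3\cap N\mathcal B_\nu$ and
\[
\phi_\nu=\frac N{\#Q_\nu}\sum_{k\in Q_\nu}P_k\e_2\,e^{ik\cdot x},\qquad u^0=\sum_\nu(a_\nu\Re\phi_\nu+a_\nu'\Im\phi_\nu),\qquad(a,a')\in\D^{2m}.
\]
Since $|u^0|_{1/N}\le CN$, Lemma \ref{ck} provides $t_0=cN^{-2}$ such that the $\hat u_k$ are holomorphic and bounded by $CN$ for $|t-t_0|<t_0/2$.

Let $h\ge4$, and suppose that $\lambda_{\max}(u(t))\ge h/N$ for all real $a,a',t$ in this range. Apply Lemma \ref{hartogs} with $q=2m+1$, $r=1/(4q)$ and $\alpha=\sigma=h/N$. It makes $u$ holomorphic for $|a_\nu|,|a_\nu'|<r$, $|t-t_0|<rt_0/2$ and $|\Im x|<h/(2N)$. Take $a=rz$, $a'=irz$ and $x_*=-ih\e_1/(4N)$. For a small constant $c_1$, independent of $h$ and $N$, Proposition \ref{wronsk} with $\varepsilon=1$ applies to
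\[
\tilde u=c_1N^{-1}u(t_0+c_1^2N^{-2}\tau,\ x_*+c_1N^{-1}\xi).
\]
The equation linearized at $z=0$ is the heat equation, so
\[
\partial_\xi^\mu\partial_{z_\nu}\tilde u_2(0)=\frac{rc_1^{1+|\mu|}}{\#Q_\nu}\sum_{k\in Q_\nu}(ik/N)^\mu\,|P_k\e_2|^2e^{hk_1/(4N)-|k|^2t_0}.
\]
The weights multiplying $(ik/N)^\mu$ are at least $ce^{h/8}$. Lemma \ref{vander} gives $|W(0)|\ge ce^{mh/8}$, which is a contradiction once $h$ is a large constant.

Thus $T^*\le\frac32t_0$ for $\beta_0=h/N$ and some real $u^0$ in the family. Since $\|u^0\|_{s,\beta_0}\le C_sN^{s-1/2}$, we conclude by choosing $N$ with $C_sN^{s-1/2}=M$.
\end{proof}

\section{Appendix}

\begin{proof}[\textbf{Proof of Lemma \ref{null}}]
For a unit vector $\e$, let $y^\perp$ be the component of $y$ orthogonal to $\e$. Then $|y|-|y\cdot\e|\ge|y^\perp|^2/(2|y|)$. Put
\[
h(y,\e)=\frac{|y^\perp|}{|y|}\exp\Big(-\frac{\alpha_0|y^\perp|^2}{2|y|}\Big).
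\]
For $p=0,1,\dots$, there are at most $CN((p+1)\sqrt N)^{d-1}$ lattice points with $N\le|y|<2N$ and $p\le|y^\perp|/\sqrt N<p+1$. At each of them $h^2\le N^{-1}(p+1)^2e^{-\alpha_0p^2/2}$. Hence, uniformly in $\e$,
\begin{equation}\label{count}
\sum_{N\le|y|<2N}h(y,\e)^2\le CN^{2s_d}.
\end{equation}
The terms of \eqref{kappa} are at most $|j|^{-2s}h(j,\e)^2$, so the assertions on $\kappa$ follow.

Now let $j+l=k$ and $\e=k/|k|$, and let $y$ be the shorter of $j$ and $l$. We have $|j^\perp|=|l^\perp|$ and $\hat u_j\cdot j=0$. Therefore
\[
|\hat u_j\cdot l|=|\hat u_j\cdot k|\le|k||\hat u_j|\frac{|j^\perp|}{|j|}\le|k||\hat u_j|\frac{|y^\perp|}{|y|},\qquad |j|+|l|-|k|\ge|y|-y\cdot\e .
\]
It follows that, for every $\alpha\ge\alpha_0$,
\begin{equation}\label{point}
|k|^{s-1}e^{\alpha|k|}|\hat u_j\cdot l||\hat v_l|\le2^s\max(|j|,|l|)^s\,h(y,\e)\,e^{\alpha|j|}|\hat u_j|\,e^{\alpha|l|}|\hat v_l| .
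\end{equation}
Put $a_j=e^{\alpha|j|}|\hat u_j|$ and $b_l=|l|^se^{\alpha|l|}|\hat v_l|$. By Cauchy--Schwarz and \eqref{count}, the terms with $y=j$ and $N\le|j|<2N$ sum to at most
\[
CN^{s_d}\Big(\sum_{N\le|j|<2N}a_j^2b_{k-j}^2\Big)^{1/2}.
\]
The $\ell^2_k$ norm of this is at most $CN^{s_d}\|u_N\|_{0,\alpha}\|v\|_{s,\alpha}$. Sum over $N$. The terms with $y=l$ are handled symmetrically.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{sharp}}]
Let $\omega_k=|k|^se^{\alpha|k|}$. Use $\hat U_{-j}=\overline{\hat U_j}$, $\hat U_j\cdot j=0$ and the substitution $(j,l)\mapsto(-j,l+j)$ in the conjugate sum. This gives
\[
2\Re(B(U,w),w)_{s,\alpha}=\sum_{j,l}i(\hat U_j\cdot l)\big(\hat w_l\cdot\overline{\hat w_{l+j}}\big)(\omega_{l+j}^2-\omega_l^2),
\]
where $l\ne0$ and $l+j\ne0$. Now $\omega_{l+j}^2-\omega_l^2=2\omega_l\omega_{l+j}\sinh\log(\omega_{l+j}/\omega_l)$. The kernel $|\hat U_j\cdot l|\,|\sinh\log(\omega_{l+j}/\omega_l)|$ is invariant under the same substitution. The inequality $2xy\le x^2+y^2$ therefore gives
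\[
|\Re(B(U,w),w)_{s,\alpha}|\le\sum_l\omega_l^2|\hat w_l|^2\sum_j|\hat U_j\cdot l|\,\big|\sinh\log(\omega_{l+j}/\omega_l)\big| .
\]
With $\e=l/|l|$ and $|j|\le L$, we have $\log(\omega_{l+j}/\omega_l)=\beta_0j\cdot\e+O_L(\alpha-\beta_0+|l|^{-1})$. Finally, by Cauchy--Schwarz,
\[
\sum_j|\hat U_j\cdot\e||\sinh(\beta_0j\cdot\e)|\le\sum_j|\hat U_j||P_j\e||\sinh(\beta_0j\cdot\e)|\le\kappa\|U\|_{s,\beta_0}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{ck}}]
Let $\alpha(t)=\alpha_0-\Lambda|t|\ge\alpha_0/2$. For $u$ with coefficients holomorphic on $S$, put $u_k^*=\sup_Se^{\alpha(t)|k|}|\hat u_k(t)|$. Let $\|u\|_*$ be $(\sum|k|^{2s}(u_k^*)^2)^{1/2}$ in the first case and $\sum u_k^*$ in the second. We solve
\[
\hat u_k(t)=e^{-t|k|^2}\hat u^0_k-\int_0^te^{-(t-t')|k|^2}\widehat{B(u,u)}_k(t')\,dt',
\]
integrating along the segment. The heat factors have modulus at most one. Moreover $e^{\alpha(t)|k|}=e^{-\Lambda|t-t'||k|}e^{\alpha(t')|k|}$, so the integration gains a factor $(\Lambda|k|)^{-1}$.

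In the first case use \eqref{point}, with $\alpha_0/2$ in the definition of $h$, and sum as in Lemma \ref{null}. In the second case use $|\hat u_j\cdot l|\le|k||\hat u_j|$. In both cases the bilinear term has norm at most $C\Lambda^{-1}\|u\|_*\|v\|_*$. For $\Lambda=8CM$, the Picard iterates converge in the ball $\|u\|_*\le2M$, uniformly in $u^0$. Uniform limits preserve holomorphy.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{wronsk}}]
All constants depend only on $d$.

\emph{Step 1: $W$ is small where $u$ is large.} Let $Z$ be a point and $0<\ell\le1$, with the closed ball $B(Z,\ell)$ contained in the unit ball. Put
\[
H=1+|u(Z)|,\qquad\bar H=1+\sup_{B(Z,\ell)}|u|,\qquad\Gamma=\bar H/(\ell H)\ge1 .
\]
We claim that
\begin{equation}\label{small}
|W(Z)|\le C\Gamma^CH^{-m/2}.
\end{equation}
By Cauchy's estimates, all derivatives of $u$ at $Z$ up to any fixed order are bounded by $C\Gamma^CH$. This proves \eqref{small} if $H\le2$.

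If $H>2$, then $|u_1(Z)+\chi\cdot u'(Z)|\ge cH$ for some $\chi$ that is either zero or a coordinate vector. Pass to the coordinates $(\xi_1+\chi\cdot\xi',\xi')$, transforming $u$ as a vector field. The component $u_2$ is unchanged, and \eqref{aniso} keeps its form. The operator $\mathcal L$ becomes another second-order operator with bounded constant coefficients. The matrix $g$ becomes that of the quadratic form $\varepsilon(\xi_1-\chi\cdot\xi')^2+|\xi'|^2$. Its lower right block $g'=\mathrm{Id}+\varepsilon\chi\otimes\chi$ is uniformly invertible. In the new coordinates, $|u_1(Z)|\ge cH$.

For $\mathbf c\in\C^I$, the field $w=\sum\mathbf c_\nu\partial_{z_\nu}u$ satisfies $\nabla\cdot w=0$ and
\[
\partial_1(gF)_a=\partial_a(gF)_1\quad(2\le a\le d),\qquad F=\partial_\tau w-\mathcal Lw+(u\cdot\nabla)w+(w\cdot\nabla)u .
\]
Among the terms containing $u$, the only one with two $\xi_1$-derivatives on $w$ is $u_1(g\,\partial_1^2w)_a$. Substitute $\partial_1^2w_1=-\partial_1\nabla'\cdot w'$ and invert $g'$. Together with that substitution for the first component, this gives
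\begin{equation}\label{normal}
u_1\partial_1^2w=\mathcal A(u,w)+\mathcal Ew .
\end{equation}
Here $\mathcal A$ is a combination of products of components of $\partial_\xi^{\mu'}u$ and $\partial_\xi^\mu w$ with $|\mu'|,|\mu|\le2$ and $\mu_1\le1$. The term $\mathcal Ew$ is a combination of derivatives of the types $\partial_\tau\partial_\xi w$ and $\partial_\xi^3w$. All coefficients are constants, bounded independently of $\varepsilon$.

Let $K=dn$, and for $i=0,1,2$ put
\[
S_i=\max\{|\partial_\tau^h\partial_\xi^\mu w(Z)|:h\le i,\ |\mu|\le K+i\}.
\]
For every $\mathbf c$ we have $S_i\le C\Gamma^CH|\mathbf c|$. Let $E\subset\C^I$ be the subspace on which
\[
\partial_\tau^h\partial_\xi^\mu w(Z)=0\qquad\text{whenever }h\le1,\ \mu_1\le1,\ |\mu|\le K+1 .
\]
By \eqref{n}, its codimension is at most $4d(K+2)^{d-1}\le m/4$.

Let $\mathbf c\in E$ and $i\in\{0,1\}$. Take $h\le i$ and $|\mu|\le K+i$ with $\mu_1\ge2$. Apply $\partial_\tau^h\partial_\xi^{\mu-2\e_1}$ to \eqref{normal} and divide by $u_1(Z)$. This expresses $\partial_\tau^h\partial_\xi^\mu w(Z)$ as a sum of terms of two kinds.
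\begin{itemize}
\item The terms coming from $\mathcal E$ are bounded by $CH^{-1}S_{i+1}$.
\item The others are derivatives $\partial_\tau^{h'}\partial_\xi^{\mu'}w(Z)$ with coefficients $O(\Gamma^C)$. For these, $h'\le h$, $|\mu'|\le|\mu|$, and $(h'+|\mu'|,\mu'_1)$ precedes $(h+|\mu|,\mu_1)$ lexicographically.
\end{itemize}
The derivatives with $\mu_1\le1$ vanish, so induction gives $S_i\le C\Gamma^CH^{-1}S_{i+1}$. Using this twice,
\[
S_0\le C\Gamma^CH^{-1}|\mathbf c|\qquad(\mathbf c\in E).
\]

The vector $(\partial^\mu_\xi w_2(Z))_{\mu\in I}$, computed in the original coordinates, has length at most $CS_0$. Choose an orthonormal basis of $\C^I$ with at least $3m/4$ vectors in $E$. Hadamard's inequality gives $|W(Z)|\le C\Gamma^CH^{-3m/4+m/4}$, which is \eqref{small}.

\emph{Step 2: averaging.} The function $\varphi=\log(1+|u|)$ is nonnegative and subharmonic on the unit ball, whose real dimension we call $J$. Let $B_r=B(0,r)$, $\Phi(r)=1+\int_{B_r}\varphi$ and $0<\theta<1$.

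We first use Borel's growth argument. Put $r_0=\frac14$ and $r_{i+1}=r_i+\theta/(8\Phi(r_i))$. As long as $\Phi(r_{i+1})>(1+\theta)\Phi(r_i)$, the radii stay below $\frac14+\frac{1+\theta}8<\frac12$. Since $\Phi(\frac12)<\infty$, this cannot continue forever. So there is $r\in[\frac14,\frac12]$ with
\[
\Phi(r+2\rho)\le(1+\theta)\Phi(r),\qquad\rho=\theta/(16\Phi(r)).
\]

Take $\ell=\theta\rho$ in Step 1. For $Z'\in B(Z,\ell)$, the value $\varphi(Z')$ is at most the mean of $\varphi$ over $B(Z',\rho)$. This in turn is at most $(1+\theta)^J$ times its mean over $B(Z,\rho+\ell)$. By Fubini's theorem,
\[
\int_{B_r}\log\bar H\le(1+\theta)^{J+1}\Phi(r),\qquad\text{while}\qquad\int_{B_r}\log H=\Phi(r)-1 .
\]
Since $\log|W|$ is subharmonic, \eqref{small} now gives
\[
|B_r|\log|W(0)|\le C\big((1+\theta)^{J+1}-1\big)\Phi(r)-\tfrac m2\Phi(r)+C\log\Phi(r)+C_\theta .
\]
Fix $\theta=\theta(d)$ so small that the first term on the right is at most $\frac m4\Phi(r)$. The right side is then bounded above independently of $\Phi(r)\ge1$, and $|B_r|\ge|B_{1/4}|$.
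\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{linear}}]
Let $0\le t\le t_0$. Lemma \ref{ck} with $\alpha_0=\beta_0+5$ gives $|U(t)|_{\beta_0+4}\le CN$. The equation then gives $|\partial_tU|_{\beta_0+2}\le CN^2$, so
\begin{equation}\label{frozen}
|U(t)-M_1V|_{\beta_0+2}\le C\log N .
\end{equation}

We begin with a crude bound. Let $X^2=\sum_le^{2(\beta_0+2)|l|}|\hat w_{k+l}|^2$, and let $Y^2$ be the same sum with the extra factor $|k+l|^2$. Writing the transport terms in divergence form, we get $XX'+Y^2\le CNXY$. Hence $X\le e^{CN^2t_0}=N^{C\gamma}$, which proves the asserted holomorphy. Define
\[
f(t,x)=e^{|k|^2t-ik\cdot(x+x_*)}w(t,x+x_*),\qquad\tilde U(t,x)=U(t,x+x_*),\qquad x\in\Omega .
\]
Then $|\hat f_l|\le N^Ce^{-|l|}$. For any function $h$ obeying such a bound, splitting at $|l|=\log^2N$ gives
\begin{equation}\label{interp}
\|h\|_{H^p}\le C_p(\log N)^{2p}\|h\|_{L^2}+C_pN^{-10}\qquad(p\ge0).
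\end{equation}

Let $\Pi_k$ multiply the $l$-th Fourier coefficient by $P_{k+l}$. Then $f(0)=P_k\e_2$, $(ik+\nabla)\cdot f=0$, and
\[
\partial_tf=(\Delta+2ik\cdot\nabla)f-\Pi_k\big[i(k\cdot\tilde U)f+(\tilde U\cdot\nabla)f+(f\cdot\nabla)\tilde U\big].
\]
Apart from $\Pi_k[i(k\cdot\tilde U)f]$, the terms on the right are bounded in $L^2$ by $CN\|f\|_{H^2}$. For $h=(k\cdot\tilde U)f$ we have $(ik+\nabla)\cdot h=(f\cdot\nabla)(k\cdot\tilde U)$, whose $L^2$ norm is at most $CN^2\|f\|_{L^2}$. Also $|k+l|\ge N/4$ for $|l|\le N/4$, and $|\hat h_l|\le N^Ce^{-|l|}$. Therefore
\[
\|h-\Pi_kh\|_{L^2}\le CN\|f\|_{L^2}+CN^{-10}.
\]

Let $\psi(x)=-iM_1k_1V_1(x-i\beta_0e_*)$ with $e_*=\e$. From \eqref{frozen}, $|k'|\le\sqrt N$ and $|\alpha_*-\beta_0|\le CN^{-1}\log N$, we get $\|ik\cdot\tilde U+\psi\|_{L^\infty}\le CN^{3/2}$. Together with \eqref{interp}, these estimates show that
\[
\partial_tf=\psi f+\mathcal R,\qquad\|\mathcal R\|_{L^2}\le CN^{3/2}\|f\|_{L^2}+1 .
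\]
By \eqref{max}, $|e^{t\psi}|\le E(t):=e^{t\psi(0)}=e^{\kappa_LM_1k_1t}$. Since $N^{3/2}t_0\to0$, Duhamel's formula and Gronwall's lemma give
\[
\|f(t)\|_{L^2}\le CE(t),\qquad\|f(t_0)-e^{t_0\psi}P_k\e_2\|_{L^2}\le CN^{-1/2}(\log N)E(t_0).
\]

The Fourier coefficients of $e^{t_0\psi}$ are also bounded by $N^Ce^{-|l|}$, because $|\cdot|_1$ is an algebra norm. So \eqref{interp} and the Sobolev embedding apply to both functions estimated above. Since $P_k\e_2=\e_2+o(1)$, we obtain
\[
f_2(t_0,0)=(1+o(1))E(t_0),\qquad|\partial^\mu f(t_0,0)|\le C_\mu(\log N)^{C_\mu}E(t_0).
\]
Finally, apply $(D^{-1}\partial_x)^\mu$ to $w(t_0,x+x_*)=e^{\alpha_*k_1-|k|^2t_0}e^{ik\cdot x}f(t_0,x)$ at $x=0$. Each derivative that falls on $f$ carries a factor at most $N^{-1/2}$, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BJ} J. Benameur, L. Jlali, On the blow-up criterion of 3D-NSE in Sobolev--Gevrey spaces, J. Math. Fluid Mech. 18 (2016), 805--822.
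\bibitem{BF} A. Biswas, C. Foias, On the maximal space analyticity radius for the 3D Navier--Stokes equations and energy cascades, Ann. Mat. Pura Appl. 193 (2014), 739--777.
\bibitem{BHT} A. Biswas, J. Hudson, J. Tian, Persistence time of solutions of the three-dimensional Navier--Stokes equations in Sobolev--Gevrey classes, J. Differential Equations 277 (2021), 191--233; arXiv:1912.11192.
\bibitem{CLNZ} K. Chen, H. Li, Q.-H. Nguyen, P. Zhang, Failure of analyticity-radius growth in energy-canceling fluid models, arXiv:2609.05023.
\bibitem{CZ} A. Cheskidov, K. Zaya, Lower bounds of potential blow-up solutions of the three-dimensional Navier--Stokes equations in $\dot H^{3/2}$, J. Math. Phys. 57 (2016), 023101.
\bibitem{DT} C. R. Doering, E. S. Titi, Exponential decay rate of the power spectrum for solutions of the Navier--Stokes equations, Phys. Fluids 7 (1995), 1384--1390.
\bibitem{FT} C. Foias, R. Temam, Gevrey class regularity for the solutions of the Navier--Stokes equations, J. Funct. Anal. 87 (1989), 359--369.
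\bibitem{HS} I. Herbst, E. Skibsted, Analyticity estimates for the Navier--Stokes equations, Adv. Math. 228 (2011), 1990--2033.
\bibitem{Hor} L. H\"ormander, An Introduction to Complex Analysis in Several Variables, 3rd ed., North-Holland, 1990.
\bibitem{Laine} I. Laine, Nevanlinna Theory and Complex Differential Equations, de Gruyter, 1993.
\bibitem{LO} C. D. Levermore, M. Oliver, Analyticity of solutions for a generalized Euler equation, J. Differential Equations 133 (1997), 321--339.
\bibitem{LS} D. Li, Ya. G. Sinai, Blow ups of complex solutions of the 3D Navier--Stokes system and renormalization group method, J. Eur. Math. Soc. 10 (2008), 267--313.
\bibitem{LZ} D. Li, P. Zhang, On the refined analyticity radius of 3-D generalized Navier--Stokes equations, arXiv:2406.10865.
\bibitem{MORRVZ} D. McCormick, E. Olson, J. Robinson, J. Rodrigo, A. Vidal-L\'opez, Y. Zhou, Lower bounds on blowing-up solutions of the three-dimensional Navier--Stokes equations in $\dot H^{3/2}$, $\dot H^{5/2}$, and $\dot B^{5/2}_{2,1}$, SIAM J. Math. Anal. 48 (2016), 2119--2132.
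\bibitem{PM} R. P\'erez-Marco, Convergence or generic divergence of the Birkhoff normal form, Ann. of Math. 157 (2003), 557--574.
\bibitem{RSS} J. Robinson, W. Sadowski, R. Silva, Lower bounds on blow up solutions of the three-dimensional Navier--Stokes equations in homogeneous Sobolev spaces, J. Math. Phys. 53 (2012), 115618.
\bibitem{Sic} J. Siciak, Separately analytic functions and envelopes of holomorphy of some lower dimensional subsets of $\C^n$, Ann. Polon. Math. 22 (1969), 145--171.
\end{thebibliography}

\end{document}
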